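# A maximum principle proof of the stability of cusped hyperbolic manifolds under Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bamler proved that finite-volume hyperbolic manifolds of dimension $n\ge3$ are stable under Ricci flow for $C^0$-small perturbations, with no decay assumption in the cusps. We give a short proof using one energy estimate and the scalar maximum principle. The method also shows that in dimension 3 the admissible size of the perturbation depends only on a volume bound.

## 1. Introduction

Let $(M^n,\bar g)$ be a complete connected hyperbolic manifold of finite volume, with $n\ge3$, and put $m=n-1$. By the thick–thin decomposition [BP], $M$ is the union of a *compact part* $K$ and finitely many cusps
$$[0,\infty)\times\Sigma,\qquad \bar g=ds^2+e^{-2s}g_\Sigma ,$$
where each $\Sigma$ is a closed flat manifold. As in [B1], we normalize each cusp so that the injectivity radius equals a fixed Margulis constant $\mu=\mu(n)$ somewhere on its boundary. We set $s=0$ on $K$.

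**Theorem 1** (Bamler [B1]). *There is $\varepsilon_0>0$ with the following property. If $g_0$ is a smooth metric with $(1-\varepsilon_0)\bar g\le g_0\le(1+\varepsilon_0)\bar g$, then the rescaled Ricci flow*
$$\partial_t\tilde g=-2\operatorname{Ric}(\tilde g)-2(n-1)\tilde g,\qquad \tilde g(0)=g_0,$$
*has a solution for all $t\ge0$. There are diffeomorphisms $\Psi_t$ of $M$ such that $\Psi_t^*\tilde g(t)\to\bar g$ smoothly on compact sets as $t\to\infty$.*

*For $n\ge4$, $\varepsilon_0$ depends only on $n$ and an upper bound for $\operatorname{vol}M$. For $n=3$, it depends only on an upper bound for $\operatorname{diam}K$.*

**Previous work.** The compact case goes back to Ye [Y]. Schnürer, Schulze and Simon [SSS] used an energy method to treat square-integrable perturbations of $\mathbb H^n$, $n\ge4$.

Energy alone gives no uniform pointwise bound in a cusp. The cusp collapses, and deforming the flat metric $g_\Sigma$ produces undamped modes. Bamler handles these modes with a modified DeTurck gauge, tensor heat kernel bounds and a term-by-term analysis of the nonlinearity. He then uses Calderón–Zygmund theory and six coupled space-time norms adapted from Koch and Lamm [KL].

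I know of no other proof. Jiang and Vargas Pallete [JV] prove exponential convergence in weighted Hölder norms for $n=3$, but they take long-time existence and the uniform $C^0$ bound from [B1].

**What is new.** Sections 2–4 prove Theorem 1 in the ordinary DeTurck gauge, without any of the tools just listed from [B1]. The key point is to measure the undamped modes by
$$u=\log G(\xi,\xi)-\tfrac1m\log\det G,$$
where $G$ is the averaged metric on the cross-sections of a cusp and $\xi$ is a fixed vector. This function is a subsolution of a scalar heat equation, up to an error that is integrable in time. The remaining components of the metric are damped, so a crude quadratic bound on the nonlinearity suffices for them.

Section 5, which is not needed for Theorem 1, proves an improvement raised as a possibility in the introduction of [B1]. To my knowledge it is new.

**Theorem 2.** *For $n=3$ too, $\varepsilon_0$ can be chosen to depend only on an upper bound for $\operatorname{vol}M$.*

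**Borrowed ideas.** The energy estimate combines the method of [SSS] with Koiso's inequality [K]. Averaging over cross-sections, trading derivatives for powers of $e^{-s}$, and the list of damped components come from [B1]. We prove these steps here and use no result of [B1]. The function $u$ is suggested by the harmonic map structure of torus-invariant Ricci flows in the work of Lott [L] and Lott–Sesum [LS]. The comparison of tubes with cusps in Section 5 has elliptic precedents in [B2, HJ].

## 2. Standard tools

Norms, traces, volumes, $\nabla$ and $\Delta$ refer to $\bar g$. Fix $D\ge\operatorname{diam}K$. Constants $C\ge 1$ depend only on $n$ and $D$, and constants $C_k$ also on $k$. They may change from line to line, and $O(X)$ denotes a quantity of norm at most $CX$.

### Ricci–DeTurck flow

This is the equation
$$\partial_tg=P(g):=-2\operatorname{Ric}(g)-2mg+\mathcal L_Wg,\qquad W^c=g^{ab}(\Gamma_{ab}^c-\bar\Gamma^c_{ab}).\tag{1}$$
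Write $h=g-\bar g$. For any background of curvature $-1$, Shi's formula ([Sh, Lemma 2.1], [SSS, Lemma 2.1]) reads
$$P(g)=g^{ab}\nabla_a\nabla_bh+2h-2(g^{ab}h_{ab})\,g+g^{-1}*g^{-1}*\nabla h*\nabla h,\tag{2}$$
where $*$ denotes a universal linear combination of contractions.

We use the short-time theory of Shi and Simon [Sh, Si]; see also [SSS, §2 and Lemma A.1]. It requires no injectivity radius bound. There is $\delta_0=\delta_0(n)>0$ such that the following hold.

* **(S1)** For each $\delta_1\in(0,\delta_0]$ there are $\eta,\tau>0$, depending only on $n$ and $\delta_1$, such that every smooth metric $g_0$ with $|g_0-\bar g|\le\eta$ is the initial value of a smooth solution of (1) on $M\times[0,\tau]$ with $|h|\le\delta_1$.
* **(S2)** Every smooth solution on $M\times[0,T]$ with $|h|\le\delta_0$ satisfies $|\nabla^kh|\le c(n,k)\min(t,1)^{-k/2}$.

### The maximum principle

On $\mathbb H^n$ or $[0,\infty)$, over a finite time interval, consider an operator $\partial_t-A^{ab}\nabla_a\nabla_b-B^a\nabla_a+c$ with bounded coefficients, $A\ge0$ and $c\ge0$. A bounded subsolution that is nonpositive on the parabolic boundary is nonpositive everywhere. This reduces to the compact case by subtracting a small multiple of $e^{Nt}\cosh d(o,\cdot)$, with $N$ large.

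### Two geometric facts

The set $\{s\le1\}$ carries at least half the volume of $M$, and it lies within distance $s(p)+D+1$ of any point $p$. The Bishop–Gromov inequality therefore gives
$$\operatorname{vol}M\le Ce^{ms(p)}\operatorname{vol}B(p,1).\tag{3}$$
In particular $\operatorname{vol}M\le C$.

By Bieberbach's theorems, each $\Sigma$ is covered by a flat torus $\mathbb T=\mathbb R^m/\Lambda$, with degree bounded in terms of $n$. Hence $\operatorname{vol}\mathbb T\le C$. By our normalization, nonzero vectors of $\Lambda$ have length at least $2\mu$. Packing $\mu$-balls along a minimizing geodesic shows that
$$\operatorname{diam}\mathbb T\le C.\tag{4}$$

## 3. Reduction to an a priori estimate

**Proposition.** *There is $\delta_1=\delta_1(n,D)\in(0,\delta_0]$ with the following property. Let $g$ be a smooth solution of (1) on $M\times[0,T]$, and put*
$$\varepsilon=\sup_M|h(0)|,\qquad \delta=\sup_{M\times[0,T]}|h|.$$
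*If $\delta\le\delta_1$, then*
$$|\nabla^kh|\le C_k\,\varepsilon\,e^{ms/2-t/2}\qquad(2\le t\le T,\ k\ge0)\tag{5}$$
*and*
$$\delta\le C(\varepsilon+\delta^2).\tag{6}$$

*Proof of Theorem 1.* Let $C$ be the constant in (6), and decrease $\delta_1$ so that $C\delta_1\le\frac12$. Then every solution with $|h|\le\delta_1$ satisfies $|h|\le2C\varepsilon$.

Take $\eta,\tau$ from (S1) and put $\varepsilon_0=\eta/(2C\sqrt n)$. The hypothesis on $g_0$ gives $2C\varepsilon\le\eta$. By (S1) there is a solution on $[0,\tau]$ with $|h|\le\delta_1$. Whenever such a solution exists on $[0,T]$, it satisfies $|h(T)|\le\eta$, so (S1) extends it to $[0,T+\tau]$ with $|h|\le\delta_1$. By induction it exists for all time. By (5), $g(t)\to\bar g$ smoothly on compact sets.

By (S2), $|W|\le C\min(t,1)^{-1/2}$, which is locally integrable in time. So $-W$ generates diffeomorphisms $\phi_t$ of $M$ for all $t\ge0$, with $\phi_0=\mathrm{id}$. Then $\tilde g(t)=\phi_t^*g(t)$ is the required Ricci flow, and we take $\Psi_t=\phi_t^{-1}$.

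The constant $\varepsilon_0$ depends only on $n$ and $D$, as claimed for $n=3$. For each $n\ge4$ and each $V$, there are only finitely many complete hyperbolic $n$-manifolds of volume at most $V$, up to isometry (Wang [W]; see also [BGLM]). So in these dimensions $D$ can be chosen in terms of $n$ and $V$. ∎

## 4. Proof of the Proposition

Throughout, $\delta_1$ is taken small enough to absorb the terms $C\delta$ that appear.

### Step 1. Energy decay and the proof of (5)

By (2),
$$(\partial_t-g^{ab}\nabla_a\nabla_b)|h|^2\le-(2-C\delta)|\nabla h|^2+C|h|^2\le C|h|^2 .$$
The maximum principle, applied to $e^{-Ct}|h|^2-\varepsilon^2$ on the universal cover, gives $|h|\le C\varepsilon$ for $t\le2$. We may therefore assume $T>2$.

For $t\ge1$ all derivatives of $h$ are bounded, by (S2). The cross-sections of the cusps have area tending to zero, so we may integrate by parts on $M$. In curvature $-1$,
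$$\nabla_a\nabla_bh_{ac}=\nabla_b\nabla_ah_{ac}-nh_{bc}+(\operatorname{tr}h)\bar g_{bc}.$$
This gives Koiso's inequality
$$\int|\nabla h|^2\ \ge\int\nabla_ah_{bc}\nabla_bh_{ac}=\int\Big(|\operatorname{div}h|^2+n|h|^2-(\operatorname{tr}h)^2\Big).\tag{7}$$
Pair (2) with $h$ and integrate. Using (7) and $n\ge3$, we get
$$\frac12\frac d{dt}\int|h|^2\le-(1-C\delta)\int\Big(|\nabla h|^2+(\operatorname{tr}h)^2\Big)+(2+C\delta)\int|h|^2\le-\frac12\int|h|^2 .$$
Hence
$$\int_M|h(t)|^2\le C\varepsilon^2e^{-t}\operatorname{vol}M.\tag{8}$$

For $t\ge1$, regard the flow as a homogeneous *linear* system
$$\partial_th=g^{ab}\nabla_a\nabla_bh+A*\nabla h+B*h.$$
Its principal part is scalar, and by (S2) its coefficients are uniformly bounded together with all their derivatives. The standard interior estimate (Caccioppoli inequalities and Sobolev embedding) applies on a unit ball $B(\tilde p,1)\subset\mathbb H^n$ lying over $B(p,1)$. For $t\ge2$ it gives
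$$|\nabla^kh|^2(p,t)\le C_k\sup_{t-1\le t'\le t}\int_{B(\tilde p,1)}|h(t')|^2.$$

If some point of $M$ has $N$ lifts in $B(\tilde p,1)$, then every point of $B(p,1)$ has at least $N$ lifts in $B(\tilde p,3)$. Thus $N\le C/\operatorname{vol}B(p,1)$, and so
$$|\nabla^kh|^2(p,t)\le\frac{C_k}{\operatorname{vol}B(p,1)}\ \sup_{t-1\le t'\le t}\int_{B(p,1)}|h(t')|^2\qquad(t\ge2).\tag{9}$$
Together with (3) and (8), this proves (5). It also gives
$$|\nabla^kh|\le C_k\delta\qquad(t\ge2).\tag{10}$$

We now know that $|h|\le C\varepsilon$ when $t\le2$ or $s=0$. To prove (6), it remains to bound $h$ on each cusp for $2\le t\le T$.

### Step 2. Averaging over the cross-sections

Lift to the cover $[0,\infty)\times\mathbb T$ of a cusp, where $\bar g=ds^2+e^{-2s}|dx|^2$. Use the orthonormal frame $e_0=\partial_s$, $e_i=e^s\partial_i$, with $1\le i\le m$. Its connection coefficients are constant:
$$\nabla_{e_0}e_a=0,\qquad\nabla_{e_i}e_0=-e_i,\qquad\nabla_{e_i}e_j=\delta_{ij}e_0.\tag{11}$$
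A hat denotes the average over the translations of $\mathbb T$. These are isometries of $\bar g$ that preserve the frame, so averaging commutes with $\nabla$ and with taking components.

By (4), a function of mean zero on $\mathbb T$ is bounded by $C$ times the supremum of its gradient. Its partial derivatives again have mean zero, so we can iterate this $m$ times. Let $f$ be a frame component of $h$, $\nabla h$ or $\nabla^2h$. On each torus $\{s\}\times\mathbb T$, (11) and (5) give
$$|f-\hat f|\le C\sup|\partial_x^mf|\le Ce^{-ms}\sum_{k\le m+2}\sup|\nabla^kh|\le C\varepsilon e^{-t/2}.\tag{12}$$
It therefore suffices to bound $\hat h$.

By (2), $P(g)$ is a smooth function of $(h,\nabla h,\nabla^2h)$. So (10) and (12) give $P(g)=P(\hat g)+O(\varepsilon e^{-t/2})$, where $\hat g=\bar g+\hat h$. The tensor $P(\hat g)$ is translation invariant, so averaging (1) yields
$$\partial_t\hat g=P(\hat g)+O(\varepsilon e^{-t/2}).\tag{13}$$

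### Step 3. The undamped components

Define the $m\times m$ matrices
$$H=\big(\hat h(e_i,e_j)\big),\qquad G=\big(\hat g(\partial_i,\partial_j)\big)=e^{-2s}(I+H).$$
We show that the trace-free part of $H$ is $O(\varepsilon)$. Primes denote $\partial_s$.

At a fixed time, write
$$\hat g=\alpha^{-1}ds^2+G_{ij}(dx^i+\zeta^ids)(dx^j+\zeta^jds),$$
where $\alpha>0$ and $\zeta$ depend only on $s$. In the coordinates $\sigma=\int\alpha^{-1/2}ds$ and $y=x+\int\zeta\,ds$, this metric is $d\sigma^2+G_{ij}dy^idy^j$, and $\partial/\partial y^i=\partial_i$. The Gauss and Riccati equations for its flat slices give the familiar formula
$$-2\operatorname{Ric}(\hat g)(\partial_i,\partial_j)=\Big(G_{\sigma\sigma}-G_\sigma G^{-1}G_\sigma+\tfrac12\operatorname{tr}(G^{-1}G_\sigma)\,G_\sigma\Big)_{ij}.$$
Here $G_\sigma=\sqrt\alpha\,G'$ and $G_{\sigma\sigma}=\alpha G''+\frac12\alpha'G'$.

The DeTurck field $W$ of $\hat g$ is translation invariant. It commutes with each $\partial_i$, so
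$$(\mathcal L_W\hat g)(\partial_i,\partial_j)=ds(W)\,G'_{ij}.$$

Introduce the scalar operator
$$\Box=\partial_t-\alpha\,\partial_s^2-\beta\,\partial_s,\qquad\beta=\tfrac12\alpha'+\tfrac12\alpha\operatorname{tr}(G^{-1}G')+ds(W).$$
By (10), $\alpha=1+O(\delta)$ and $\beta=-m+O(\delta)$. The $(\partial_i,\partial_j)$ components of (13) now read
$$\Box G=-\alpha\,G'G^{-1}G'-2mG+E,\qquad \pm E\le C\varepsilon e^{-t/2}G .$$

Fix a unit vector $\xi\in\mathbb R^m$ and put $q=\xi^{\top}G\xi$. The chain rule gives
$$\Box\log\det G=\operatorname{tr}(G^{-1}\Box G)+\alpha\operatorname{tr}(G^{-1}G'G^{-1}G')=-2m^2+O(\varepsilon e^{-t/2})$$
and
$$\Box\log q=-\alpha\left[\frac{\xi^\top G'G^{-1}G'\xi}{q}-\frac{(\xi^\top G'\xi)^2}{q^2}\right]-2m+O(\varepsilon e^{-t/2}).$$
The bracket is nonnegative, by the Cauchy–Schwarz inequality for $G^{1/2}\xi$ and $G^{-1/2}G'\xi$. Hence $u=\log q-\frac1m\log\det G$ satisfies
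$$\Box u\le C\varepsilon e^{-t/2}.\tag{14}$$

The function $u$ does not change when $G$ is rescaled, so it can be computed from $I+H$. Thus $|u|\le C|H|$. In particular $u$ is bounded, and $u\le C\varepsilon$ on the parabolic boundary $\{s=0\}\cup\{t=2\}$. By (14), $u+2C\varepsilon e^{-t/2}$ is a subsolution for $\Box$. The maximum principle gives $u\le C\varepsilon$ everywhere, for every unit vector $\xi$.

At a given point, let $\lambda_1\le\dots\le\lambda_m$ be the eigenvalues of $I+H$. Taking $\xi$ to be an eigenvector for $\lambda_m$, we find
$$\frac1m\log\frac{\lambda_m}{\lambda_1}\le\log\lambda_m-\frac1m\sum_i\log\lambda_i\le C\varepsilon .$$
All $\lambda_i$ are close to 1, so the trace-free part of $H$ is $O(\varepsilon)$.

### Step 4. The damped components

By (2) and (10), the flow differs from its linearization by $O(\delta^2)$. Averaging gives
$$\partial_t\hat h=\Delta\hat h+2\hat h-2(\operatorname{tr}\hat h)\bar g+O(\delta^2).$$
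View $\hat h$ as an $n\times n$ matrix in the frame $(e_a)$. Let $J_i$ be the skew matrix with $J_ie_0=-e_i$ and $J_ie_j=\delta_{ij}e_0$. By (11), $\nabla_{e_i}\hat h=[J_i,\hat h]$, and so
$$\Delta\hat h=\hat h''-m\hat h'+\sum_i[J_i,[J_i,\hat h]].$$
The last sum is trace-free. Its $00$ entry is $2\operatorname{tr}\hat h-2n\hat h_{00}$, and its $0j$ entry is $-(n+2)\hat h_{0j}$.

Therefore each of the functions $v=\operatorname{tr}\hat h,\ \hat h_{00},\ \hat h_{0j}$ satisfies
$$\partial_tv-v''+mv'+cv=O(\delta^2),\tag{15}$$
with $c=2m,\ 2m,\ n$ respectively. In each case $c\ge1$, and $|v|\le C\varepsilon$ on the parabolic boundary. Comparison with a constant gives $|v|\le C(\varepsilon+\delta^2)$.

These functions and the trace-free part of $H$ determine $\hat h$ linearly. Hence $|\hat h|\le C(\varepsilon+\delta^2)$, and by (12) the same bound holds for $h$. This proves (6), and completes the proof of the Proposition and of Theorem 1. ∎

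## 5. Proof of Theorem 2

Let $n=3$ and $\operatorname{vol}M\le V$. By Section 3, it suffices to prove the Proposition with constants depending only on $V$. Passing to a double cover, we may assume that $M$ is orientable. In this section $C$ depends only on $V$.

**Geometry.** The thin part of $M$ consists of torus cusps and Margulis tubes [BP]. A tube around a closed geodesic of length $\ell$ has the form $\{r\le R\}$, with
$$\bar g=dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2,\qquad\operatorname{vol}\{r\le\rho\}=\pi\ell\sinh^2\rho .$$
Redefine $K$ by also removing the interiors of the tubes with $R>2$, and put $s=d(\cdot,K)$. On these tubes $s=R-r$.

The thick part is connected and is covered by at most $C$ balls of radius $2\mu$. Hence $\operatorname{diam}K\le C$. The components of $\partial K$ are flat tori with area at most $C$ and injectivity radius at least $1/C$, so their diameters are at most $C$. The same diameter bound then holds for every level set of $r$ in a removed tube.

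The set $\{s\le1\}$ still carries at least half the volume, so (3) holds. Thus Step 1 applies unchanged, and Steps 2–4 apply on the cusps. It remains to bound $h$ on a tube with $R>2$, for $t\ge2$.

**Away from the core.** On $\{1\le r\le R\}$ consider the cusp metric
$$g_c=dr^2+\tfrac14e^{2r}(d\theta^2+dz^2)=ds^2+e^{-2s}|dx|^2,\qquad x=\tfrac12e^R(\theta,z).$$
It is uniformly equivalent to $\bar g$ and differs from it by $O(e^{-2r})$ in each $C^k$ norm. So (4), (5) and (10) hold with respect to $g_c$.

Formula (2) is valid for both backgrounds, and each of its terms contains $h$ or a derivative of $h$ as a factor. Hence $g_c+h$ solves (1) with background $g_c$, up to an error $O(\delta e^{-2r})$. The computations of Steps 2–4 therefore apply to $g_c+h$, with an extra term $O(\delta e^{-2r})$ in (14) and (15). There is also an extra boundary $\{r=1\}$, on which $|u|,|v|\le C\delta$.

The barrier $w=e^{-3r/2}=e^{3(s-R)/2}$ handles both changes. Since $m=2$,
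$$\Box w=\big(\tfrac34+O(\delta)\big)w\ge\tfrac12e^{-2r},\qquad -w''+2w'+cw\ge\tfrac12e^{-2r}.$$
Subtract a large constant multiple of $\delta w$ from $u$ and from $\pm v$ before applying the maximum principle. The arguments of Steps 3 and 4 then give
$$|h|\le C\big(\varepsilon+\delta^2+\delta e^{-3r/2}\big)\qquad(1\le r\le R).\tag{16}$$
This also holds for $t\le2$, by Step 1.

**Near the core.** Let $\rho\ge1$ be a parameter, on which $C$ will not depend, and put
$$Q=\varepsilon+\delta^2+\delta e^{-3\rho/2}.$$
We claim that $|h|\le Ce^\rho Q$ on the whole tube. If $R\le\rho+2$, this follows from (5). Suppose that $R>\rho+2$. By (16), we need only consider points $p$ with $r(p)\le\rho$.

Choose a cutoff $\chi(r)$ with values in $[0,1]$ and $|\nabla\chi|\le2$, equal to 1 for $r\le\rho+1$ and to 0 for $r\ge\rho+2$. Repeat the energy estimate, pairing (2) with $\chi^2h$ and applying (7) to $\chi h$. The cutoff is handled by the identity
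$$g^{ab}\langle\nabla_a(\chi^2h),\nabla_bh\rangle=g^{ab}\langle\nabla_a(\chi h),\nabla_b(\chi h)\rangle-g^{ab}\nabla_a\chi\nabla_b\chi\,|h|^2$$
and the inequality $\chi^2|\nabla h|^2\le2|\nabla(\chi h)|^2+2|\nabla\chi|^2|h|^2$. Using (16) on the support of $\nabla\chi$, we obtain
$$\frac d{dt}\int|\chi h|^2+\int|\chi h|^2\le C\int|\nabla\chi|^2|h|^2\le C\ell e^{2\rho}Q^2 .$$
At $t=0$ we have $\int|\chi h|^2\le C\ell e^{2\rho}\varepsilon^2$. Hence $\int|\chi h|^2\le C\ell e^{2\rho}Q^2$ at all times.

The shell $\{r(p)\le r\le r(p)+1\}$ has volume at least $\ell$ and lies within distance $C$ of $p$. By Bishop–Gromov, $\operatorname{vol}B(p,1)\ge\ell/C$. Since $\chi=1$ on $B(p,1)$, estimate (9) gives $|h|(p,t)\le Ce^\rho Q$, as claimed.

**Conclusion.** Combining the bounds on $K$, the cusps and the tubes, we have
$$\delta\le Ce^\rho(\varepsilon+\delta^2)+Ce^{-\rho/2}\delta .$$
Choose $\rho=\rho(V)$ so that $Ce^{-\rho/2}\le\frac12$. This gives (6) with a constant depending only on $V$. ∎
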